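\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\def\R{{\mathbb R}}
\def\WW{{\mathcal W}}
\def\one{{\mathbf 1}}

\title{Finitely forcible graphons from polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lov\'asz and Szegedy proved that if $p$ is a symmetric polynomial that
decreases on the unit square, then the indicator function of
$\{p\ge0\}$ is determined by finitely many subgraph densities, even
among graphons with arbitrary real values. We give a short,
self-contained proof. It rests on two elementary facts: a symmetric
kernel with $4$-cycle density zero vanishes, and the integral of $p$
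over a set is largest when the set is $\{p\ge0\}$. The proof also gives
a smaller forcing family.
\end{abstract}

\tableofcontents

\section{Introduction}

The {\it density} of a finite simple graph $F=(V,E)$ in a bounded
symmetric measurable function $U:~[0,1]^2\to\R$ is the number
\begin{equation}\label{EQ:DENS}
t(F,U)=\int\limits_{[0,1]^V}\prod_{ij\in E}U(x_i,x_j)\,
\prod_{i\in V}dx_i.
\end{equation}
As in \cite{LSz}, we call all such functions {\it graphons}, without
requiring that their values lie in $[0,1]$, and we write $\WW$ for the
set of them. Graphons that no simple graph density can tell apart are
{\it weakly isomorphic}.

\begin{definition}
A graphon $W$ is {\bf finitely forcible in $\WW$} if there are simple
graphs $F_1,\dots,F_k$ such that every $U\in\WW$ with
$t(F_i,U)=t(F_i,W)$ for $i=1,\dots,k$ is weakly isomorphic to $W$. These
graphs are then a {\bf forcing family} for $W$.
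\end{definition}

The early results on forcing concern functions with values in $[0,1]$.
Among these, a constant is determined by its edge and $4$-cycle
densities (Chung, Graham and Wilson \cite{CGW}), and a stepfunction by
finitely many densities (Lov\'asz and S\'os \cite{LSos}). Lov\'asz and
Szegedy \cite{LSz} discovered that there are further examples. Their
Theorem 5.1 says that $\one_{p(x,y)\ge0}$ is finitely forcible in $\WW$
whenever $p$ is a symmetric polynomial that decreases on $[0,1]^2$ (see
also \cite[Chapter 16]{Lov}). This is the theorem reproved here, as
Theorem \ref{THM:MAIN}. We do not treat their results on complement
reducible graphons or their necessary conditions for forcing. Many more
finitely forcible graphons have been found since, for instance by
Cooper, Kr\'al' and Martins \cite{CKM} and by Zhang \cite{Zha}, but we
know of no essentially different proof of the theorem on polynomials.

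The proof in \cite{LSz} has three stages. First, the absence of
alternating $4$-cycles is expressed by densities of simple graphs, and
is shown to imply that the graphon is $0/1$ valued. This uses the
topology of typical points, a lemma on identifying labeled nodes, and an
induction on the chromatic number (Lemmas 2.6, 2.7, 3.1--3.4 and 4.1
there). Second, a weakly isomorphic monotone graphon is constructed
(Lemma 4.2). Third, complete bipartite densities are written as moments
of its support, Stokes' Theorem turns these into boundary integrals, and
an integral involving $p^2$ locates the boundary.

We keep the two kinds of constraints chosen by Lov\'asz and Szegedy, but
use them differently. The first stage becomes two applications of the
standard fact that only the zero kernel has $4$-cycle density zero. From
the second we need only their observation that neighborhoods are nested;
no monotone graphon is constructed. In the third we keep their formula
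for the moments and never look at the boundary. The moments determine
the integral of $p$ over the support, and $\{p\ge0\}$ is, up to a null
set, the only set for which this integral is maximal. This last argument
is classical in the Markov--Krein moment problem; see Krein and
Nudel'man \cite{KN} and, for several variables, Putinar
\cite[Section 2]{Put}. As a by-product, the graphs $K_{a,b}$ are needed
only for $a+b\le\deg(p)+2$, rather than for $a,b\le2\deg(p)+2$.

None of the cited results is assumed below; we use only basic measure
theory.

\section{Preliminaries}

Lebesgue measure is denoted by $\lambda$. Changes on a null set do not
affect densities, so we take all graphons to be Borel functions. For a
measure preserving map $\varphi:~[0,1]\to[0,1]$ and a function $W$ on
$[0,1]^2$, put $W^\varphi(x,y)=W(\varphi(x),\varphi(y))$. Substitution
in \eqref{EQ:DENS} shows that a graphon $W$ is weakly isomorphic to
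$W^\varphi$.

Formula \eqref{EQ:DENS} makes sense with any probability space $\Omega$
in place of $[0,1]$. We apply the next lemma, familiar from the theory
of quasirandom graphs \cite{CGW,Lov}, with $\Omega=[0,1]^2$ and with
$\Omega=[0,1]$.

\begin{lemma}\label{LEM:C4}
If $A:~\Omega\times\Omega\to\R$ is bounded, symmetric and measurable,
and $t(C_4,A)=0$, then $A=0$ almost everywhere.
\end{lemma}

\begin{proof}
Let $T$ be the self-adjoint operator on $L_2(\Omega)$ with kernel $A$.
Since
\[
t(C_4,A)=\int\limits_{\Omega\times\Omega}
\Bigl(\int\limits_\Omega A(u,w)A(w,v)\,dw\Bigr)^2du\,dv,
\]
we have $T^2=0$, and so $\|Tf\|_2^2=\langle f,T^2f\rangle=0$ for every
$f$. Thus $A$ has integral $0$ over every product of two measurable
sets, and hence it vanishes almost everywhere.
\end{proof}

\section{Forcing an order}

\subsection{Alternating cycles}

For $U\in\WW$, we regard the weight of an alternating $4$-cycle as a
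function of two {\it pairs} of points:
\[
A_U\bigl((x,x'),(y,y')\bigr)
=U(x,y)\bigl(1-U(x',y)\bigr)\,U(x',y')\bigl(1-U(x,y')\bigr).
\]
Exchanging the pairs only permutes the four factors, so $A_U$ is a
symmetric kernel on $\Omega=[0,1]^2$. Our first constraint will be
$t(C_4,A_U)=0$. (The gluing procedure of \cite[Lemma 3.4]{LSz} leads to
the same quantity. The gain comes from reading it as a $4$-cycle
density.)

\begin{lemma}\label{LEM:SIMPLE}
The densities in $U$ of the spanning subgraphs of $K_{4,4}$ determine
$t(C_4,A_U)$.
\end{lemma}

\begin{proof}
In the integral $t(C_4,A_U)$, each node of $C_4$ carries a pair of
variables, and each edge contributes four factors, one for each way of
choosing a variable at both of its ends. Doubling the nodes of $C_4$
gives $K_{4,4}$, so the integrand has exactly one factor, $U$ or $1-U$,
for each edge of $K_{4,4}$. Multiplying out, we get a linear combination
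of densities of spanning subgraphs, with coefficients independent of
$U$.
\end{proof}

\subsection{Sorting by degree}

We say that a measure preserving map $\varphi:~[0,1]\to[0,1]$ {\it
sorts} the graphon $U$ if
\begin{equation}\label{EQ:SORT}
U(x,y)\ge U(x',y)\quad\text{for almost all $(x,x',y)$ with
$\varphi(x)<\varphi(x')$.}
\end{equation}
The graphons in the next lemma are limits of threshold graphs, for which
see \cite{DHJ,BJR}. The map in its proof is the usual one from the
theory of rearrangements \cite{Ryff}.

\begin{lemma}\label{LEM:SORT}
If $U\in\WW$ and $t(C_4,A_U)=0$, then $U$ is $0/1$ valued almost
everywhere, and some measure preserving map sorts it.
\end{lemma}

\begin{proof}
By Lemma \ref{LEM:C4}, $A_U=0$ almost everywhere. Let $B$ be the
indicator function of the set where $U\notin\{0,1\}$. If
$B(x,y)B(x',y)B(x',y')B(x,y')=1$, then none of the four factors of $A_U$
is zero. Hence $t(C_4,B)=0$, and Lemma \ref{LEM:C4} gives $B=0$ almost
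everywhere. So we may assume that $U$ is $0/1$ valued.

Put $N(x)=\{y:~U(x,y)=1\}$ and $d(x)=\lambda(N(x))$. Integrating $A_U$
over $y$ and $y'$, we get
\[
\lambda\bigl(N(x)\setminus N(x')\bigr)\cdot
\lambda\bigl(N(x')\setminus N(x)\bigr)=0
\]
for almost all $(x,x')$. If $d(x)\ge d(x')$, then the second factor is
at most the first, so it is zero. Thus $U(x,y)\ge U(x',y)$ for almost
all $(x,x',y)$ with $d(x)\ge d(x')$.

Write $x\prec x'$ if $d(x)>d(x')$, or if $d(x)=d(x')$ and $x<x'$. This
is a Borel linear order on $[0,1]$. Let
$\varphi(x)=\lambda\{z:~z\prec x\}$. Then $\int_0^1\varphi(x)^k\,dx$ is
the probability that a specified one of $k+1$ independent uniform points
comes last in this order, which is $1/(k+1)$ by symmetry. A distribution
on $[0,1]$ is determined by its moments, so $\varphi$ is measure
preserving. Finally, $\varphi(x)<\varphi(x')$ implies $x\prec x'$ and
hence $d(x)\ge d(x')$, which proves \eqref{EQ:SORT}.
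\end{proof}

\section{Forcing the positive support of a polynomial}

\subsection{Complete bipartite graphs and moments}

The following computation is taken from the proof of
\cite[Theorem 5.1]{LSz}, where $\varphi$ is the identity.

\begin{lemma}\label{LEM:MOM}
If $U$ is $0/1$ valued almost everywhere and $\varphi$ sorts $U$, then
for all $a,b\ge1$,
\[
t(K_{a,b},U)=ab\int\limits_{[0,1]^2}
\varphi(x)^{a-1}\varphi(y)^{b-1}U(x,y)\,dx\,dy.
\]
\end{lemma}

\begin{proof}
The left side is the integral of $\prod_{i\le a,\,j\le b}U(x_i,y_j)$.
Ties between values of $\varphi$ have measure $0$, so by symmetry it is
$ab$ times the integral over the region where
$\varphi(x_i)<\varphi(x_1)$ for all $i>1$ and
$\varphi(y_j)<\varphi(y_1)$ for all $j>1$. Almost everywhere in this
region, \eqref{EQ:SORT} and the symmetry of $U$ give
$U(x_i,y_j)\ge U(x_1,y_j)\ge U(x_1,y_1)$, so the product equals
$U(x_1,y_1)$. For fixed $x_1$ and $y_1$, the other variables range over
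a set of measure $\varphi(x_1)^{a-1}\varphi(y_1)^{b-1}$.
\end{proof}

\subsection{The forcing family}

\begin{theorem}\label{THM:MAIN}
Suppose that the real polynomial $p(x,y)$ is symmetric, has total degree
at most $n$ $(n\ge0)$, and is nonincreasing in each variable on
$[0,1]^2$. Then $W=\one_{p\ge0}$ is finitely forcible in $\WW$. A
forcing family consists of the spanning subgraphs of $K_{4,4}$ and the
graphs $K_{a,b}$ with $a,b\ge1$ and $a+b\le n+2$.
\end{theorem}

\begin{proof}
The polynomials $0$ and $1$ define the same $W$, so we may assume that
$p$ is not the zero polynomial. With sums over $a,b\ge1$, $a+b\le n+2$,
write
\[
p(x,y)=\sum_{a,b}c_{ab}\,x^{a-1}y^{b-1}
\qquad\text{and}\qquad
L_p(U)=\sum_{a,b}\frac{c_{ab}}{ab}\,t(K_{a,b},U).
\]
The graphon $W$ is $0/1$ valued and nonincreasing in each variable.
Hence the identity map sorts it. Also $A_W=0$, because
$W(x,y)(1-W(x',y))=0$ if $x'\le x$, and $W(x',y')(1-W(x,y'))=0$ if
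$x\le x'$.

Let $U\in\WW$ have the same densities as $W$ for the graphs listed. By
Lemma \ref{LEM:SIMPLE} and the definition of $L_p$,
\begin{equation}\label{EQ:TWO}
t(C_4,A_U)=0\qquad\text{and}\qquad L_p(U)=L_p(W).
\end{equation}
By the first equation and Lemma \ref{LEM:SORT}, $U$ is $0/1$ valued
almost everywhere and is sorted by a measure preserving map $\varphi$.
Applying Lemma \ref{LEM:MOM} to $U$ and to $W$, we get
\[
L_p(U)=\int p^\varphi\,U,\qquad
L_p(W)=\int p\,W=\int p^\varphi\,W^\varphi,
\]
where all integrals are over $[0,1]^2$. Now $W^\varphi$ is $1$ where
$p^\varphi\ge0$ and $0$ where $p^\varphi<0$, while $0\le U\le1$ almost
everywhere. Therefore
\begin{equation}\label{EQ:GAP}
L_p(W)-L_p(U)=\int p^\varphi\,(W^\varphi-U)
=\int|p^\varphi|\cdot|W^\varphi-U|.
\end{equation}
The left side is $0$ by the second equation in \eqref{EQ:TWO}. The zeros
of a nonzero polynomial form a null set and $\varphi$ is measure
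preserving, so $p^\varphi\ne0$ almost everywhere. Thus $U=W^\varphi$
almost everywhere, and $U$ is weakly isomorphic to $W$.
\end{proof}

Only the first equation in \eqref{EQ:TWO} was used to derive
\eqref{EQ:GAP}. So the same identity solves an extremal problem.

\begin{corollary}\label{COR:EXT}
Let $p\ne0$ and $W$ be as in Theorem \ref{THM:MAIN}. Every $U\in\WW$
with $t(C_4,A_U)=0$ satisfies $L_p(U)\le L_p(W)$, with equality exactly
when $U$ is weakly isomorphic to $W$.
\end{corollary}

For $p=1-x-y$, the graphon $W$ is the half-graphon and the inequality
reads $t(K_2,U)-t(K_{1,2},U)\le1/6$. Lov\'asz and Szegedy state this
case after their Corollary 5.2.

\section{Further directions}

We used the monotonicity of $p$ only to know that $W$ is monotone, so
Theorem \ref{THM:MAIN} and Corollary \ref{COR:EXT} hold under this
weaker assumption. Lov\'asz and Szegedy conjecture that $\one_{p\ge0}$
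is finitely forcible for every symmetric polynomial
\cite[Conjecture 2]{LSz}. Our argument does not reach this: it relies on
nested neighborhoods to express moments by densities. Even with nested
neighborhoods, it uses a single polynomial inequality, which suggests
the following problem.

\begin{question}
Which monotone $0/1$ valued graphons are finitely forcible in $\WW$?
\end{question}

\end{document}
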